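\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fr}{{}^\frown}
\newcommand{\force}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\po}{\mathbb{P}}
\DeclareMathOperator{\GCH}{GCH}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\mc}{mc}

\title{A Direct Construction of a Large Splitting Number at a Regular Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Neria and Gitik showed how to force $s(\kappa)=\lambda$ at a regular cardinal $\kappa$ from $\GCH$ and $o(\kappa)\geq\lambda$, for every regular $\lambda>\kappa^+$ which is not the successor of a singular cardinal of cofinality at most $\kappa$. We give a simpler, self-contained proof. It uses no intermediate models and extends no measures. One density argument yields both the unsplit sets and the regularity of $\kappa$.
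\end{abstract}

\section{Introduction}

The splitting number of the continuum has a natural analogue at every regular uncountable cardinal $\kappa$. A set $x\subseteq\kappa$ \emph{splits} $a\in[\kappa]^\kappa$ if $|a\cap x|=|a\setminus x|=\kappa$, and $s(\kappa)$ is the least number of sets needed to split all members of $[\kappa]^\kappa$.

Large values of $s(\kappa)$ are tied to large cardinals. By results of M.~Motoyoshi and T.~Suzuki (see \cite{Suzuki}), the inequality $s(\kappa)\geq\kappa$ characterizes inaccessibility, and $s(\kappa)>\kappa$ characterizes weak compactness. S.~Kamo and T.~Miyamoto obtained $s(\kappa)>\kappa^+$ from supercompactness, while J.~Zapletal \cite{Zapletal} showed that it requires an inner model with a cardinal $\alpha$ of Mitchell order $\alpha^{++}$. O.~Ben-Neria and M.~Gitik \cite{BG} closed this gap. Our aim is a simpler proof of their theorem.

\begin{theorem}[Ben-Neria and Gitik]\label{main}
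Assume $\GCH$. Let $\kappa$ and $\lambda>\kappa^+$ be regular uncountable cardinals, where $\lambda$ is not the successor of a singular cardinal of cofinality $\leq\kappa$. If $o(\kappa)\geq\lambda$, then in some cardinal preserving forcing extension $\kappa$ is regular and $s(\kappa)=\lambda$.
\end{theorem}

The hypothesis $o(\kappa)\geq\lambda$ is spelled out in Section \ref{sec-split}. The paper \cite{BG} also obtains a lower bound by core model theory. That is a separate result, and we do not treat it.

Let us describe what changes. The proof in \cite{BG} has two layers. The first is C.~Merimovich's extender based Magidor--Radin forcing \cite{Mer}, for which the Prikry property, the preservation of cardinals and the regularity of $\kappa$ are quoted. The second imitates Kamo's iteration inside this forcing. A small family of names is placed in an elementary submodel. The trace of the forcing on the submodel is shown to be a complete subforcing, and is identified with the forcing of a shorter extender sequence. A normal measure is constructed in the intermediate extension, and the quotient is shown to add a generating set for it. Ben-Neria and S.~Garti \cite{BGa} later used the same scheme.

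We replace the second layer by one density argument, Proposition \ref{unsplit}. The forcing adds unbounded sets $k_\beta\subseteq\kappa$ for $\beta<\lambda$, and we show that for a fixed unbounded set $R\subseteq\lambda$,
\begin{quote}
every $X\subseteq\kappa$ in the extension contains or omits a tail of $k_\beta$, for all sufficiently large $\beta\in R$.
\end{quote}
The reason is that in the $\beta$-th ultrapower the statement $\kappa\in j_\beta(\dot X)$ can be decided by strengthening only the lower part of a condition. For $\beta\in R$ this lower part can be read as a condition of the original forcing, where it decides membership in $\dot X$ along $k_\beta$. Names are thus handled one at a time, and the decisions never have to be assembled into an ultrafilter. The regularity of $\kappa$ follows as well, since a short cofinal sequence would give a small family which splits every $k_\beta$.

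What is still needed from the first layer is proved in Section \ref{sec-forcing}, for a reduced version of Merimovich's forcing. No theorem on Radin or extender based forcing is quoted.

Several ideas are borrowed. The objects, their measures and the fusion argument are Merimovich's \cite{Mer,Mer2}. As in \cite{Mer2}, we use measure one sets instead of trees, together with operations $\dn$ and $\up$. Cohen parts with one value at each coordinate appear in work of Gitik and S.~Jirattikansakul \cite{GJ}. The proof of the Prikry property follows the usual one for Radin forcing \cite{Gitik}. Local repeat points, the sets $k_\beta$, and the idea of controlling $k_\beta$ by deciding $\kappa\in j_\beta(\dot X)$ come from \cite{BG}. A related weakening of repeat points characterizes weak compactness in ordinary Radin extensions \cite{BN}.

\section{The forcing $\po_u$}\label{sec-forcing}

We assume $\GCH$ throughout. All extenders are short, and $q\leq p$ means that $q$ is stronger.

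An \emph{extender sequence} $u$ consists of an inaccessible cardinal $\kappa_u$ and a possibly empty sequence $\la E_\beta\mid\beta<o(u)\ra$ of extenders with critical point $\kappa_u$, whose ultrapower maps $j_\beta:V\to M_\beta$ satisfy
\begin{equation}\label{seq}
u\uhr\beta\in j_\beta(V_{\kappa_u})\qquad\text{and}\qquad {}^{\kappa_u}\beta\subseteq j_\beta(V_{\kappa_u}).
\end{equation}
In this section $u$ is an arbitrary extender sequence and $\kappa=\kappa_u$.

\subsection{The measures $E_\beta(d)$}

\begin{definition}
Let $d\in[o(u)]^{\leq\kappa}$. An \emph{object} over $d$ is a strictly increasing partial function $\nu$ from $d$ to the ordinals, labelled with an extender sequence $u_\nu\in V_\kappa$, such that $|\nu|\leq\kappa_\nu$ and $\ran\nu\subseteq o(\nu)+1$. Here $\kappa_\nu=\kappa_{u_\nu}$ and $o(\nu)=o(u_\nu)$. The functions $\nu\uhr e$ and $\nu\circ h$ keep the label of $\nu$. The set of objects over $d$ is $\OB(d)$.
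\begin{itemize}
\item $\nu$ has \emph{type} $\beta$ if $\beta\in\dom\nu$ and $\nu(\beta)=o(\nu)$.
\item $\nu$ is \emph{above} $\mu$ if $u_\mu\in V_{\kappa_\nu}$.
\item $\mu\prec\nu$ if $\nu$ is above $\mu$, and $\nu(\alpha)$ is defined and less than $o(\nu)$ for all $\alpha\in\dom\mu$.
\end{itemize}
For $\beta<o(u)$ let $\mc_\beta(d)=\{\la j_\beta(\alpha),\alpha\ra\mid\alpha\in d,\ \alpha\leq\beta\}$, labelled with $u\uhr\beta$, and let
\[E_\beta(d)=\{A\subseteq\OB(d)\mid\mc_\beta(d)\in j_\beta(A)\}.\]
A set is \emph{large} if it belongs to $E_\beta(d)$ for all $\beta<o(u)$.
\end{definition}

To justify this, fix a bijection $h$ from a subset of $\kappa$ onto $d$. The function $\mc_\beta(d)$ is computed from $j_\beta(h)\uhr\kappa$ and $h\cap(\kappa\times(\beta+1))$, so it belongs to $M_\beta$. The map $\nu\mapsto\nu\circ h$ identifies $\OB(d)$ with a subset of $V_\kappa$. Hence (\ref{seq}) and the definition of $E_\beta(d)$ use $j_\beta$ only through $j_\beta\uhr V_{\kappa+1}$, which is computed from $E_\beta$ and $V_{\kappa+1}$. Now $M_\beta$ contains $u\uhr\beta$, $V_{\kappa+1}$ and ${}^\kappa\beta$. So it sees that $u\uhr\beta$ is an extender sequence, with the same sets of objects and the same measures as in $V$. In particular $\mc_\beta(d)\in j_\beta(\OB(d))$.

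Each $E_\beta(d)$ is a $\kappa$-complete ultrafilter, and for $e\subseteq d$ the map $\nu\mapsto\nu\uhr e$ projects it to $E_\beta(e)$. If $\beta\in d$, then $E_\gamma(d)$ concentrates on objects of type $\beta$ exactly when $\gamma=\beta$. Consequently, \emph{if $\beta\in d$ and $Y\in E_\beta(d)$, a large set stays large when we remove its objects of type $\beta$ which are not in $Y$.}

Call $A\subseteq\OB(d)$ \emph{neat} if $d$ is the union of a continuous chain $\la d_\gamma\mid\gamma<\kappa\ra$ of sets of size $<\kappa$ such that $\dom\nu$ is an initial segment of $d_{\kappa_\nu}$ for all $\nu\in A$. For any such chain, the $\kappa$-th term of its image under $j_\beta$ is $j_\beta[d]$. So every large set has a neat large subset.

\begin{lemma}\label{neat}
Let $A\subseteq\OB(d)$ be neat and large.
\begin{enumerate}
\item[(a)] If $\mu,\nu\in A$, $\nu$ is above $\mu$, and $\beta\in\dom\nu$, then $\mu\uhr\beta\prec\nu$.
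\item[(b)] Let $B(t,\vec\mu)\subseteq\OB(d)$ be large for all $t\in V_\kappa$ and $\vec\mu\in A^{<\omega}$. Then so is the \emph{diagonal intersection}, the set of $\nu\in A$ which lie in $B(t,\vec\mu)$ whenever $t\in V_{\kappa_\nu}$ and $\nu$ is above all entries of $\vec\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha\in\dom\mu\cap\beta$ then $\alpha\in d_{\kappa_\nu}$, so $\alpha\in\dom\nu$ and $\nu(\alpha)<\nu(\beta)\leq o(\nu)$.

(b) A member of $j_\beta(A)$ with label in $V_\kappa$ has size $<\kappa$ and domain inside $j_\beta[d]$, so it is $j_\beta(\mu)$ for some $\mu\in A$. Thus all that is required of $\mc_\beta(d)$ is to belong to $j_\beta(A)$ and to the sets $j_\beta(B(t,\vec\mu))$, which it does.
\end{proof}

\subsection{The conditions}

\begin{definition}
A \emph{block} for $u$ is a triple $a=\la u,f^a,A^a\ra$, where $f^a:d^a\to V_\kappa$ for some $d^a\in[o(u)]^{\leq\kappa}$, and $A^a\subseteq\OB(d^a)$ is large. A block $b$ for $u$ is a \emph{direct extension} of $a$, written $b\leq^*a$, if $f^b\supseteq f^a$ and $\nu\uhr d^a\in A^a$ for all $\nu\in A^b$. For $\nu\in\OB(d^a)$ let
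\begin{align*}
a\dn\nu&=\big\la u_\nu,\ (f^a\circ\nu^{-1})\uhr o(\nu),\ \{\mu\circ\nu^{-1}\mid\mu\in A^a,\ \mu\prec\nu\}\big\ra,\\
a\up\nu&=\big\la u,\ g,\ \{\mu\in A^a\mid\mu\text{ is above }\nu\}\big\ra,
\end{align*}
where for $\alpha\in d^a$,
\[g(\alpha)=\begin{cases}
\la0,\kappa_\nu,\nu(\alpha)\ra&\text{if }\nu(\alpha)<o(\nu),\\
\la1,\kappa_\nu,f^a(\alpha)\ra&\text{if }\nu(\alpha)=o(\nu),\\
f^a(\alpha)&\text{if }\alpha\notin\dom\nu.
\end{cases}\]
We say that $\nu$ is \emph{addable} to $a$ if $\nu\in A^a$ and $a\dn\nu$ is a block for $u_\nu$. We then put $a+\nu=\la a\dn\nu,a\up\nu\ra$.
\end{definition}

In the first case of the definition of $g$, the old value moves to the lower block and is overwritten by a pointer to its new place. In the second case we record that an object of type $\alpha$ occurred at $\kappa_\nu$.

Clearly $a\up\nu$ is a block. Fewer than $\kappa$ blocks for $u$ with pairwise compatible functions have a common direct extension. For $\beta<o(u)$, the triple
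\[a|\beta=\la u\uhr\beta,\ f^a\uhr\beta,\ A^a\cap\OB(d^a\cap\beta)\ra\]
is a block for $u\uhr\beta$, since $\mc_\gamma(d^a)=\mc_\gamma(d^a\cap\beta)$ for $\gamma<\beta$. The $\prec$-predecessors of $\mc_\beta(d^a)$ are exactly the objects $j_\beta(\mu)$ with $\mu\in\OB(d^a\cap\beta)$, and $j_\beta$ fixes the values of $f^a$. Therefore
\begin{equation}\label{reflect}
j_\beta(a)\dn\mc_\beta(d^a)=a|\beta.
\end{equation}
In particular, the objects addable to $a$ form a large set.

\begin{definition}
A condition in $\po_u$ is a finite sequence $\la a_0,\dots,a_n\ra$ of blocks, for extender sequences $u_0,\dots,u_n=u$, such that for $i<n$ we have $u_i\in V_{\kappa_{u_{i+1}}}$, and $u_i\in V_{\kappa_\nu}$ for all $\nu\in A^{a_{i+1}}$. A condition is extended by finitely many steps of two kinds:
\begin{itemize}
\item replace a block by a direct extension;
\item \emph{cut} a block $a$ at an addable $\nu$, that is, replace it by the two blocks of $a+\nu$.
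\end{itemize}
We write $q\leq^*p$ if only steps of the first kind are used.
\end{definition}

We write a condition as $p=s\fr a$, with \emph{top block} $a$ and \emph{stem} $s$. The stem belongs to $V_\kappa$, and to $V_{\kappa_\nu}$ for all $\nu\in A^a$. Successive cuts of the top block at the entries of $\vec\nu$ give $p+\vec\nu=s\fr(a+\vec\nu)$, and $a\up\vec\nu$ is defined by iterating $\up$. The function of $a\up\vec\nu$ differs from $f^a$ in fewer than $\kappa$ places. Note also that $V$ and $M_\beta$ have the same $\po_{u\uhr\beta}$.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] If $b\leq^*a$ and $\nu$ is addable to $b$, then $\nu\uhr d^a$ is addable to $a$ and $b+\nu\leq^*a+\nu\uhr d^a$.
\item[(b)] Every extension of $s\fr a$ has the form $s'\fr y$, where $s'\leq s$ and $y\leq^*a+\vec\nu$ for some $\vec\nu$.
\item[(c)] If $a+\nu$ and $a+\vec\mu+\nu$ are defined and $\mu_i\prec\nu$ for all $i$, then $a+\vec\mu+\nu\leq a+\nu$.
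\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let a prime denote restriction to $d^a$. Clearly $b\up\nu\leq^*a\up\nu'$, and the function of $b\dn\nu$ extends that of $a\dn\nu'$. If $\mu\in A^b$ and $\mu\prec\nu$, then $\mu'\in A^a$, $\mu'\prec\nu'$, and $\mu\circ\nu^{-1}$ restricts to $\mu'\circ(\nu')^{-1}$. So the set of $b\dn\nu$ projects into the set of $a\dn\nu'$, which is therefore large.

Next, let $\nu$ be addable to $a$, let $\mu\in A^a$ satisfy $\mu\prec\nu$, and put $\bar\mu=\mu\circ\nu^{-1}$. Then
\[(a\dn\nu)\dn\bar\mu=a\dn\mu,\qquad(a\dn\nu)\up\bar\mu=(a\up\mu)\dn\nu,\qquad a\up\nu=(a\up\mu)\up\nu.\]
The first two equalities hold because $\prec$ is transitive and composing with $\nu^{-1}$ only renames coordinates. The third holds because $\nu$ overwrites every value changed by $\mu$. So $\bar\mu$ is addable to $a\dn\nu$ exactly when $\mu$ is addable to $a$, and in that case
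\begin{equation}\label{commute}
\text{cutting the lower block of $a+\nu$ at $\bar\mu$ gives $a+\mu+\nu$.}
\end{equation}

(b) By (a), all cuts can be made before the direct extensions. By (\ref{commute}), the sequences of the form $a+\vec\nu$ are closed under cuts.

(c) By (\ref{commute}), $a+\mu_1+\nu$ is defined and extends $a+\nu$. Continue with $a\up\mu_1$ in place of $a$.
\end{proof}

\subsection{Reducing names for subsets of $\kappa$}

\begin{lemma}\label{fusion}
Let $O_i\subseteq\po_u$ be open for $i<\kappa$. Every top block has a direct extension $a$, with $A^a$ neat, which has the following property. If $\vec\mu\in(A^a)^{<\omega}$, $t\fr(a\up\vec\mu)$ is a condition, $i\leq\rank(t)$, and $t\fr b\in O_i$ for some $b\leq^*a\up\vec\mu$, then already $t\fr(a\up\vec\mu)\in O_i$.
\end{lemma}

\begin{proof}
For a stem $t$, let $D_t$ be the set of top blocks $b$ such that $t\fr b$ is a condition and, for each $i\leq\rank(t)$, either $t\fr b\in O_i$ or $t\fr b'\notin O_i$ for all $b'\leq^*b$. The order $\leq^*$ on top blocks is $\kappa$-closed, so $D_t$ is dense and open in it.

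Starting from the function of the given block $a_0$, build a continuous chain $\la f_\xi\mid\xi\leq\kappa\ra$ of functions of size $\leq\kappa$. To get $f_{\xi+1}$, go through the at most $\kappa$ pairs $\la t,h\ra$, where $t$ is a stem and $h$ is a partial function from $\dom f_\xi$ to $V_\kappa$ of size $<\kappa$. For each pair, overwrite a copy of the current function by $h$, extend the result to the function of a block in $D_t$, and adjoin the new coordinates, with their values, to the current function.

Let $f=f_\kappa$ and $d=\dom f$. Choose a neat $A$ with $a_1=\la u,f,A\ra\leq^*a_0$. For $\vec\mu\in A^{<\omega}$, the function of $a_1\up\vec\mu$ is $f$ overwritten by some $h$ of size $<\kappa$. As $\kappa$ is regular, this $h$ was treated at some stage. So for every stem $t$ there is $b=b(t,\vec\mu)\in D_t$ whose function is contained in that of $a_1\up\vec\mu$. Put
\[B(t,\vec\mu)=\{\nu\in\OB(d)\mid\nu\uhr d^{b}\in A^{b}\},\]
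and obtain $a$ from $a_1$ by shrinking $A$ to the diagonal intersection of these sets. If $t\fr(a\up\vec\mu)$ is a condition, then all objects of $a\up\vec\mu$ lie in $B(t,\vec\mu)$. Hence $a\up\vec\mu\leq^*b(t,\vec\mu)$, and $a\up\vec\mu\in D_t$.
\end{proof}

The next two lemmas give the form of the Prikry property that we need. In both, $\sigma$ is a statement of the forcing language.

\begin{lemma}\label{back}
Let $t\fr a\in\po_u$ and $\beta<o(u)$. Suppose that for $E_\beta(d^a)$-almost every $\nu$ there is $c_\nu\leq^*a\dn\nu$ with $t\fr c_\nu\fr(a\up\nu)\force\sigma$. Then $t\fr b\force\sigma$ for some $b\leq^*a$.
\end{lemma}

\begin{proof}
Let $c=j_\beta(\nu\mapsto c_\nu)(\mc_\beta(d^a))$. By (\ref{reflect}), $c\leq^*a|\beta$. Extend $f^a\cup f^c$ to a function $g$ on $e=d^a\cup d^c\cup\{\beta\}$, and let
\[B=A^c\cup\{\nu\in\OB(e)\mid\beta\in\dom\nu,\ \nu\uhr d^a\in A^a\}.\]
Since $e\cap\beta=d^c$, the first part belongs to $E_\gamma(e)$ for $\gamma<\beta$. The second belongs to $E_\gamma(e)$ for $\gamma\geq\beta$. Thus $b_0=\la u,g,B\ra$ is a direct extension of $a$, and $b_0|\beta=c$. By (\ref{reflect}), $E_\beta(e)$-almost every $\nu\in B$ satisfies $b_0\dn\nu=c_{\nu\uhr d^a}$, and hence
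\begin{equation}\label{good}
\nu\text{ is addable to }b_0\quad\text{and}\quad t\fr(b_0+\nu)\force\sigma.
\end{equation}
Obtain $b$ from $b_0$ by shrinking $B$ to a neat large set whose objects of type $\beta$ all satisfy (\ref{good}).

Let $q=t'\fr y$ extend $t\fr b$, where $y\leq^*b+\vec\nu$. By extending $q$ we can arrange that some entry of $\vec\nu$ has $\beta$ in its domain, and that the first such entry $\nu_i$ has type $\beta$. Indeed, if there is no such entry, cut the top block of $q$ at an object of type $\beta$. If the first one has $\xi=\nu_i(\beta)<o(\nu_i)$, cut the block of $q$ for $u_{\nu_i}$ at an object of type $\xi$. By Lemma \ref{order}(a) and (\ref{commute}), this inserts an object of type $\beta$ just before $\nu_i$.

The entries before $\nu_i$ now belong to $A^c$, so they are $\prec\nu_i$ by Lemma \ref{neat}(a). Lemma \ref{order}(a),(c) gives $q\leq t\fr(b_0+\nu_i)$. So the conditions forcing $\sigma$ are dense below $t\fr b$.
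\end{proof}

\begin{lemma}\label{prikry}
For every $s\fr a\in\po_u$ there are $s'\leq s$ and $a'\leq^*a$ such that $s'\fr a'$ decides $\sigma$.
\end{lemma}

\begin{proof}
Take $a'\leq^*a$ from Lemma \ref{fusion}, where each $O_i$ is the set of conditions deciding $\sigma$. Suppose that $b=a'\up\vec\mu$ and that $t\fr b$ is a condition which does not decide $\sigma$. Let $B(t,\vec\mu)$ be the set of $\nu$ addable to $b$ such that no $t\fr c\fr(b\up\nu)$ with $c\leq^*b\dn\nu$ decides $\sigma$. This set is large. Otherwise Lemma \ref{back}, applied to $\sigma$ or to $\neg\sigma$, gives $b'\leq^*b$ such that $t\fr b'$ decides $\sigma$, contrary to the choice of $a'$. For all other pairs let $B(t,\vec\mu)=A^{a'}$. Obtain $a''$ from $a'$ by passing to the diagonal intersection.

Some extension of $s\fr a''$ decides $\sigma$. By Lemma \ref{order} it has the form $s'\fr\la c_1,\dots,c_n,b\ra$, where $s'\leq s$ and $\la c_1,\dots,c_n,b\ra\leq^*a'+\vec\nu$ for some $\nu_1,\dots,\nu_n\in A^{a''}$. Put
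\[t_i=s'\fr\la c_1,\dots,c_i\ra,\qquad q_i=t_i\fr(a'\up\la\nu_1,\dots,\nu_i\ra).\]
By the choice of $a'$, $q_n$ decides $\sigma$. If $i<n$ and $q_i$ does not decide $\sigma$, then $\nu_{i+1}\in B(t_i,\la\nu_1,\dots,\nu_i\ra)$, so neither does $q_{i+1}$. Hence $q_0=s'\fr a'$ decides $\sigma$.
\end{proof}

\begin{definition}
A condition $s\fr a$ \emph{reduces} a name $\dot X$ for a subset of $\kappa$ if, for all $\nu\in A^a$ and $i\leq\kappa_\nu$, the set of $r\in\po_{u_\nu}$ such that $r\fr(a\up\nu)$ decides $i\in\dot X$ is dense in $\po_{u_\nu}$.
\end{definition}

\begin{proposition}\label{reduce}
The conditions which reduce $\dot X$ are dense.
\end{proposition}

\begin{proof}
Let $O_i$ be the set of conditions deciding $i\in\dot X$, and extend the top block of a given condition to $a$ as in Lemma \ref{fusion}. Let $\nu\in A^a$, $i\leq\kappa_\nu$ and $t\in\po_{u_\nu}$. Lemma \ref{prikry} gives $r\leq t$ and $b\leq^*a\up\nu$ with $r\fr b\in O_i$. Since $i\leq\rank(r)$, we get $r\fr(a\up\nu)\in O_i$.
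\end{proof}

\begin{proposition}\label{cardinals}
$\po_u$ is $\kappa^{++}$-c.c. and preserves all cardinals. It forces $2^\rho\leq\kappa$ for all $\rho<\kappa$.
\end{proposition}

\begin{proof}
Conditions with the same stem and compatible top functions are compatible, so the $\Delta$-system lemma gives the chain condition. For the rest we use induction on $\kappa_u$. If $o(u)=0$, then densely often the top block has no objects. Below such a condition the forcing is trivial or is a cone in some $\po_v$ with $v\in V_\kappa$. So assume $o(u)>0$.

Let $\dot h$ name a function from $\kappa$ to $(\kappa^+)^V$. Given a condition, extend it to $s\fr a$ by Lemma \ref{fusion}, where $O_i$ is the set of conditions deciding $\dot h(i)$. Densely many conditions lie in $O_i$ and have a stem of rank at least $i$. By Lemma \ref{order}(b), each of those below $s\fr a$ extends a member of $O_i$ of the form $t\fr(a\up\vec\mu)$. There are only $\kappa$ conditions of this form, so $s\fr a$ forces that $\dot h$ is bounded. Thus $\kappa^+$ is preserved.

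Let $G$ be generic, and let $\dot X$ name a set $X\subseteq\rho<\kappa$. By density, $G$ contains a condition $p+\nu=t\fr b$, where $p$ reduces $\dot X$ and $\kappa_\nu>\rho$. Put $v=u_\nu$. The cone below $t\fr b$ is the product of the cones below $t$ and $b$. So the members of $\po_v$ which are initial segments of members of $G$ form a $\po_v$-generic filter $G_v$, and
\[X=\{i<\rho\mid r\fr b\force i\in\dot X\text{ for some }r\in G_v\}.\]
Hence $X$ is the value under $G_v$ of a $\po_v$-name in $V_\kappa$. There are only $\kappa$ choices for $v$ and the name, so $2^\rho\leq\kappa$. By the induction hypothesis no such $X$ codes a collapse. So the cardinals below $\kappa$ are preserved, and so is their limit $\kappa$.
\end{proof}

\section{From $o(\kappa)=\lambda$ to $s(\kappa)=\lambda$}\label{sec-split}

Let $\kappa$ and $\lambda$ be as in Theorem \ref{main}. As in \cite{BG}, the hypothesis $o(\kappa)\geq\lambda$ provides extenders $\la E_\alpha\mid\alpha<\lambda\ra$ on $\kappa$, with ultrapowers $M_\alpha$, such that
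\begin{enumerate}
\item[(i)] $\la E_\beta\mid\beta<\alpha\ra\in M_\alpha$,
\item[(ii)] the length of $E_\alpha$ lies strictly between $\alpha$ and $\lambda$,
\item[(iii)] ${}^\kappa\alpha\subseteq M_\alpha$.
\end{enumerate}
Clause (iii) is not displayed in \cite{BG}, but it is part of the framework used there. The measures of \cite{BG} are defined by seeds $\mc_\alpha(d)$, which belong to $M_\alpha$ for all $d$ only if (iii) holds. The clause is automatic for extenders derived from normal measures, which is the case $\lambda=\kappa^{++}$. We need it only for stationarily many $\alpha$.

Let $S$ be the set of indices at which this sequence satisfies (\ref{seq}). If $\alpha>\kappa$ satisfies (iii) and all earlier extenders have length less than $\alpha$, then $\alpha\in S$, because $\alpha<j_\alpha(\kappa)$. So $S$ is unbounded in $\lambda$. For $\alpha\in S$, the model $M_\alpha$ computes ${}^\kappa\beta$ and $j_\beta(V_\kappa)$ correctly for all $\beta<\alpha$, so $S\cap\alpha\in M_\alpha$. Keeping only the extenders indexed by $S$ and renumbering them, we get an extender sequence $u$ with $\kappa_u=\kappa$ and $o(u)=\lambda$. We force with $\po_u$.

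\subsection{The sets $k_\beta$}

\begin{definition}
Let $G\subseteq\po_u$ be generic and $\beta<\lambda$. Then $k_\beta$ is the set of $\gamma<\kappa$ such that $f^a(\beta)=\la1,\gamma,w\ra$ for some $w$ and some $s\fr a\in G$.
\end{definition}

Any condition can be extended by putting $\beta$ into the domain of its top function, and then cutting at an object $\nu$ of type $\beta$ with $\kappa_\nu$ as large as we like. So $k_\beta$ is unbounded in $\kappa$. Conversely, all sufficiently large members of $k_\beta$ come from such cuts.

\begin{lemma}\label{points}
Let $p=s\fr a\in G$ and $\beta\in d^a$. If $\gamma\in k_\beta$ and $\gamma\geq\rank(f^a(\beta))$, then $p+\vec\mu+\nu\in G$ for some $\vec\mu$ and some $\nu$ of type $\beta$ with $\kappa_\nu=\gamma$.
\end{lemma}

\begin{proof}
Let $p'\in G$ witness $\gamma\in k_\beta$, and let $q=t\fr b\in G$ extend $p$ and $p'$. We follow the pointers of $q$. For $w\in V_\kappa$ define $K(w)\subseteq\rank(w)$ by recursion on rank:
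\begin{itemize}
\item $K(\la1,\delta,w\ra)=\{\delta\}\cup K(w)$ if $\delta$ is an ordinal;
\item $K(\la0,\delta,\xi\ra)=K(g(\xi))$ if $q$ has a block $\la v,g,B\ra$ with $\kappa_v=\delta$ and $\xi\in\dom g$;
\item $K(w)=\emptyset$ in all other cases.
\end{itemize}
Write $q=s'\fr y$ with $y\leq^*a+\vec\nu$, and consider the top value at $\beta$ as the cuts $\nu_i$ are made. By the definitions of $\up$ and $\dn$, its image under $K$ gains the element $\kappa_{\nu_i}$ if $\nu_i$ has type $\beta$, and is unchanged otherwise. Hence
\[K(f^b(\beta))=K(f^a(\beta))\cup\{\kappa_{\nu_i}\mid\nu_i\text{ has type }\beta\}.\]
The same formula for $p'$ in place of $p$ shows that $\gamma\in K(f^b(\beta))$. So $\gamma=\kappa_{\nu_i}$ for some $\nu_i$ of type $\beta$, and $q\leq p+\la\nu_1,\dots,\nu_i\ra$.
\end{proof}

\subsection{Deciding $X$ on a tail of $k_\beta$}

\begin{definition}[\cite{BG}]
An ordinal $\beta<\lambda$ is a \emph{local repeat point} if for all $e\in[\beta]^{\leq\kappa}$, every subset of $\OB(e)$ which is large for $u\uhr\beta$ is large for $u$. Let $R$ be the set of local repeat points.
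\end{definition}

\begin{lemma}\label{repeat}
$R$ is unbounded in $\lambda$.
\end{lemma}

\begin{proof}
For each pair $\la e,A\ra$ such that $A\subseteq\OB(e)$ is not large, choose $\alpha(e,A)<\lambda$ with $A\notin E_{\alpha(e,A)}(e)$. For $\xi<\lambda$ there are at most $|\xi|^\kappa\cdot2^\kappa$ pairs with $e\subseteq\xi$. This is less than $\lambda$, by $\GCH$ and the assumption on $\lambda$. So there is a club of $\beta<\lambda$ such that $\alpha(e,A)<\beta$ whenever $e$ is bounded in $\beta$. Its points of cofinality $\kappa^+$ belong to $R$.
\end{proof}

We come to the main step.

\begin{proposition}\label{unsplit}
Suppose that $p=s\fr a$ reduces $\dot X$, $\beta\in R$, and $d^a\subseteq\beta$. Then $p$ forces that one of $\dot k_\beta\cap\dot X$ and $\dot k_\beta\setminus\dot X$ is bounded in $\kappa$.
\end{proposition}

\begin{proof}
Let $j=j_\beta$ and $z=j(a)\up\mc_\beta(d^a)$. Since $j(p)$ reduces $j(\dot X)$, the set
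\[D=\{r\in\po_{u\uhr\beta}\mid r\fr z\text{ decides }\kappa\in j(\dot X)\}\]
is dense in $\po_{u\uhr\beta}$. Given $t\fr b\leq p$ with $\beta\in d^b$, we find an extension which forces the conclusion.

First extend $t\fr(b|\beta)$ into $D$. By Lemma \ref{order}(b), this amounts to cutting the top block at finitely many objects $\eta$, extending the stem, and directly extending the top block. Each $\eta$ has domain inside $\beta$, and for such objects
\[(b|\beta)\dn\eta=b\dn\eta\qquad\text{and}\qquad(b|\beta)\up\eta=(b\up\eta)|\beta.\]
So the same cuts and the same extension of the stem can be made in $t\fr b$. Having made them, we may assume that $t\fr c\in D$ for some $c\leq^*b|\beta$. Say $t\fr c\fr z\force\kappa\in j(\dot X)$. The other case is symmetric.

Let $e=d^c$. Because $\beta\in R$, the triple $\hat c=\la u,f^c,A^c\ra$ is a block for $u$. We claim that
\[j(\hat c)\dn\mc_\beta(e)=c\qquad\text{and}\qquad j(\hat c)\up\mc_\beta(e)\leq^*z.\]
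The equality is (\ref{reflect}). For the inequality, note that $d^a\subseteq e$, that the members of $A^c$ restrict into $A^a$, and that $f^c\uhr d^a=f^b\uhr d^a$ differs from $f^a$ in fewer than $\kappa$ places. So on $j(d^a)$ the functions $j(f^c)$ and $j(f^a)$ differ only at points $j(\alpha)$ with $\alpha\in d^a$. As $\alpha<\beta$, both values at such a point are overwritten by $\la0,\kappa,\alpha\ra$. This proves the claim. It follows that
\[Y=\{\nu\mid\nu\text{ is addable to }\hat c\text{ and }t\fr(\hat c+\nu)\force\kappa_\nu\in\dot X\}\in E_\beta(e).\]

The functions of $b$ and $\hat c$ are compatible. Take $b'\leq^*b,\hat c$ such that $A^{b'}$ is neat and $\nu\uhr e\in Y$ for every $\nu\in A^{b'}$ of type $\beta$. Let $G$ be a generic filter containing $t\fr b'$. By Lemma \ref{points}, every sufficiently large $\gamma\in k_\beta$ is $\kappa_\nu$ for some $\nu$ of type $\beta$ with $t\fr(b'+\vec\mu+\nu)\in G$. By Lemma \ref{neat}(a), $\mu_i\uhr e\prec\nu\uhr e$ for all $i$. Therefore Lemma \ref{order}(a),(c) gives
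\[t\fr(b'+\vec\mu+\nu)\leq t\fr(\hat c+\nu\uhr e),\]
and the condition on the right forces $\gamma\in\dot X$. Thus $t\fr b'$ forces that $\dot k_\beta\setminus\dot X$ is bounded.
\end{proof}

Together with Proposition \ref{cardinals}, the following completes the proof of Theorem \ref{main}.

\begin{theorem}
If $G\subseteq\po_u$ is generic, then in $V[G]$ the cardinal $\kappa$ is regular and $s(\kappa)=2^\kappa=\lambda$.
\end{theorem}

\begin{proof}
Work in $V[G]$, where $\lambda$ is regular by the chain condition. Let $F$ be a family of fewer than $\lambda$ subsets of $\kappa$. For each $X\in F$ choose a condition $s_X\fr a_X\in G$ which reduces a name for $X$. By Lemma \ref{repeat}, some $\beta\in R$ satisfies $d^{a_X}\subseteq\beta$ for all $X\in F$. By Proposition \ref{unsplit}, no member of $F$ divides the unbounded set $k_\beta$ into two unbounded parts.

Suppose that $\kappa$ were singular. Partition it into $\rho=\operatorname{cf}(\kappa)$ consecutive bounded intervals, and let $F$ consist of all unions of these intervals. Then $|F|=2^\rho<\lambda$ by Proposition \ref{cardinals}. But any unbounded set is divided into two unbounded parts by a member of $F$: take every other one of the intervals which it meets. This contradicts the previous paragraph.

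So $\kappa$ is regular, and the first paragraph says that $s(\kappa)\geq\lambda$. Finally, $\po_u$ has size $\lambda$ and is $\kappa^{++}$-c.c., so in $V$ there are at most $\lambda^{\kappa^+}=\lambda$ nice names for subsets of $\kappa$. Hence $s(\kappa)\leq2^\kappa\leq\lambda$.
\end{proof}

\subsection*{Open Questions}

Ben-Neria and Gitik expect that their restriction on $\lambda$ can be removed \cite{BG}. The present argument does not remove it. If $\lambda=\mu^+$ with $\operatorname{cf}(\mu)\leq\kappa$, then $\mu^\kappa=\lambda$, and the counting in Lemma \ref{repeat} fails.

\medskip
\noindent\textbf{Question.} Can a version of Proposition \ref{unsplit} be used to force $s(\kappa)=\kappa^{+\omega+1}$ from extenders of length less than $\kappa^{+\omega+1}$?

\begin{thebibliography}{9}

\bibitem{BN} O.~Ben-Neria, \emph{Diamonds, compactness, and measure sequences}, arXiv:1705.01611.

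\bibitem{BGa} O.~Ben-Neria and S.~Garti, \emph{On configurations concerning cardinal characteristics at regular cardinals}, arXiv:1905.06067.

\bibitem{BG} O.~Ben-Neria and M.~Gitik, \emph{On the splitting number at regular cardinals}, J. Symbolic Logic 80 (2015), 1348--1360; arXiv:1408.2839.

\bibitem{Gitik} M.~Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory (M.~Foreman and A.~Kanamori, eds.), Springer, 2010.

\bibitem{GJ} M.~Gitik and S.~Jirattikansakul, \emph{Extender-based Magidor-Radin forcings without top extenders}, arXiv:2306.12831.

\bibitem{Mer} C.~Merimovich, \emph{Extender-based Magidor-Radin forcing}, Israel J. Math. 182 (2011), 439--480.

\bibitem{Mer2} C.~Merimovich, \emph{Supercompact extender based Magidor-Radin forcing}, arXiv:1608.00518.

\bibitem{Suzuki} T.~Suzuki, \emph{About splitting numbers}, Proc. Japan Acad. Ser. A 74 (1998), 33--35.

\bibitem{Zapletal} J.~Zapletal, \emph{Splitting number at uncountable cardinals}, J. Symbolic Logic 62 (1997), 35--42.

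\end{thebibliography}

\end{document}
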